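\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tph}{\tilde\varphi}
\newcommand{\tps}{\tilde\psi}
\newcommand{\tf}{\tilde f}
\newcommand{\trho}{\tilde\rho}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\Large\bf Non--hermitian hydrogen--like Hamiltonians\\[1ex]
with arbitrary cores and optimal tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} A smooth complex potential can be prescribed at will on a compact subinterval of $(0,\infty)$ and then completed into a Hamiltonian similar to the radial hydrogen one. It can also be completed so that any finite set of complex energies is added to the Bohr levels. For regular weights $w$, the deviation from the hydrogen potential can be made $O(e^{-w(r)})$ if and only if $\int^\infty w(r)r^{-2}dr$ converges. When the integral diverges no level can be added, and every isospectral potential is of Abraham--Moses type. In particular, the exponentially decaying isospectral deformations are all of finite susy order.
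\end{quote}

\section{Introduction}

The levels of a single partial wave do not determine the Coulomb potential. Real potentials sharing them have been obtained from the Gelfand--Levitan equation \cite{AM} and by factorization \cite{Fer}. Complex susy transformations \cite{Baye,And} enlarge these families. For the radial hydrogen Hamiltonian $H_\ell$, Rosas-Ortiz and Mu\~noz \cite{RM} used a complex factorization energy to obtain three kinds of partners: complex potentials with the Bohr levels, complex potentials with one additional complex level, and real isospectral potentials. Later work has treated chains of any finite order and their Jordan cells \cite{Chain}, further complex potentials with real spectra \cite{Zel}, and the associated metric operators \cite{Sam}.

A chain of given order has finitely many parameters, so the shape of the potential is dictated by the method. Moreover, the partners in \cite{RM} modify the singularity at the origin and deviate from the initial potential by a tail of order $r^{-2}$. This leaves two questions. How much of the potential may be chosen freely once the spectrum is given? How fast can the potential return to the hydrogen one? To our knowledge, neither has been answered.

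We show here that the Bohr levels place no restriction on a smooth complex core supported away from the origin. The same is true after any finite set of levels has been added or deleted. The singularity at the origin is kept, and the tail can be as small as $\exp(-r/\ln^{b}r)$ for any $b>1$. If the spectrum is unchanged, the new Hamiltonian is similar to $H_\ell$. It is therefore pseudo--hermitian, a property left undecided for the isospectral examples of \cite{RM}. We also prove that the decay is optimal: for $b=1$ no level can be added, and the isospectral potentials are completely classified.

Several of our tools are classical. These are the Gelfand--Levitan and Marchenko equations \cite{CS}, their Cauchy--integral (dressing) form \cite{ZM}, and the local dependence of a potential on the Fourier transform of its spectral measure \cite{Loc}. The link between high levels and low--energy phase shifts is the basis of quantum defect theory \cite{Sea}. Quasi--analyticity was brought to non--selfadjoint Schr\"odinger operators by Pavlov \cite{Pav}, in order to count eigenvalues.

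Section~2 describes the intertwiner generated by a complex measure. Section~3 constructs the new complex and real potentials (Theorem~1). Section~4 proves the converse (Theorem~2), and Section~5 discusses the results. Auxiliary facts are proved in the Appendix.

\section{The complex intertwining method}

Fix $\ell\in\{0,1,2,\dots\}$ and consider in $L^2(0,\infty)$
\be
H_\ell=-\frac{d^2}{dr^2}+V_\ell,\qquad V_\ell=\frac{\ell(\ell+1)}{r^2}-\frac2r,\qquad H=H_\ell+q,
\ee
with the Dirichlet condition if $\ell=0$. The function $q$ is complex, bounded and continuous. The Bohr levels form the set ${\cal B}=\{E_n=-1/n^2:\ n>\ell\}$.

A {\it weight} is a positive function $w$ on $(0,\infty)$ such that $w(r)/r$ is non--increasing, while $w(r)/\sqrt r$ is non--decreasing and unbounded. We put
\[
I(w)=\int_1^\infty \frac{w(r)}{r^2}\,dr .
\]
Examples are $r^a$ with $\frac12<a\le1$, and $r/\ln^b(r+e^{2b})$ with $b>0$.

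\subsection{Regular and Jost solutions}

Write $E=p^2$ with $\im p\ge0$, and $W(y_1,y_2)=y_1y_2'-y_1'y_2$. Subscripts $\pm$ denote boundary values at $E\pm i0$, that is, at $\pm p$ with $p>0$. The regular solution, Jost solution and Jost function of $H_\ell$ are (see e.g.\ \cite{DR})
\begin{align*}
\varphi(r,E)&=r^{\ell+1}e^{ipr}\,{}_1F_1(\ell+1-i/p,2\ell+2,-2ipr),\\
f(r,p)&=(-2ip)^{\ell+1-i/p}\,r^{\ell+1}e^{ipr}\,U(\ell+1-i/p,2\ell+2,-2ipr),\\
F(p)&=W(f,\varphi)=(-2ip)^{-\ell-i/p}\,(2\ell+1)!/\Gamma(\ell+1-i/p).
\end{align*}
For $r\ge1$, $|\mathrm{Re}\,p|\ge\frac12$ and $\im p\ge-\frac12$, the function $f$ is analytic in $p$ and
\be
f=e^{ipr}r^{i/p}\,[1+O(1/|pr|)].\label{fas}
\ee
This expansion may be differentiated in $r$. We set $\psi=f/F$.

Tildes denote the corresponding objects of $H$ when $q\in L^1$, and $D=\tilde F/F$. The eigenvalues of $H$ off $[0,\infty)$ are the zeros of $\tilde F$, counted with algebraic multiplicity. We use the usual Volterra estimates (cf.\ \cite{CS,KST}). For bounded $r$,
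\be
|\partial_r^j\tph|\le C\Big(\frac r{1+|p|r}\Big)^{\ell+1-j}e^{r\,\im p},\qquad j=0,1.\label{vol}
\ee
For fixed $r$ and $|p|\to\infty$,
\be
\tph-\varphi=O(p^{-\ell-2}e^{r\,\im p}),\quad \tf-f=O(p^{-1}e^{-r\,\im p}),\quad D=1+O(p^{-1}),\label{high}
\ee
with one more power of $p$ for the $r$--derivatives.

The spectral measure $\rho$ of $H_\ell$ has atoms $\rho_n=\|\varphi(\cdot,E_n)\|^{-2}$ at $E_n$, and density $\rho'(E)=p/(\pi F_+F_-)$ on $E>0$. There
\be
\psi_+-\psi_-=2\pi i\rho'\varphi,\qquad \frac{d\rho}{dp}=c_\ell\,p^{2\ell+2}[1+O(1/p)]\quad(p\to\infty),\label{rho}
\ee
with $c_\ell>0$. For any $L>0$ one can write
\be
\psi=\theta+m_0\varphi,\qquad m_0(E)=\int_{z\le L}\frac{d\rho(z)}{z-E},\label{theta}
\ee
with $\theta$ analytic in $E\notin[L,\infty)$. To see this, subtract $m_0\varphi(s,E)\varphi(r,E)$ from the spectral representation of the Green function $\varphi(s,E)\psi(r,E)$, $s<r$, and choose $s$ with $\varphi(s,E)\ne0$. We always take $L\ge2$.

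At a fixed point $r$, let $y$ stand for Cauchy data $(y(r),y'(r))$. Then $y=\varphi\,W(\psi,y)-\psi\,W(\varphi,y)$. Both theorems rest on the map
\be
T(E)\,y=D^{-1}\tph\;W(\psi,y)-D\,\tps\;W(\varphi,y),\label{T}
\ee
which sends $f$ to $\tf$ and $\varphi$ to $\tph/D$.

\subsection{The intertwiner generated by a measure}

Call a complex measure $\mu$ on the energy plane {\it admissible} if $\im p$ is bounded on its support and $\int(1+|z|)\,d|\mu|<\infty$. Writing $\varphi_z=\varphi(\cdot,z)$, define
\[
\Omega(r,s)=\int\varphi_z(r)\varphi_z(s)\,d\mu(z),\qquad \tau(r)=\det(1+\Omega)\big|_{L^2(0,r)}.
\]
By (\ref{vol}), $\Omega$ is $C^2$ for $r,s>0$. Where $\tau\neq0$, the Gelfand--Levitan equation
\be
K(r,s)+\Omega(r,s)+\int_0^rK(r,t)\Omega(t,s)\,dt=0,\qquad s\le r,\label{GL}
\ee
has a unique solution. It is $C^2$ in $r$, and $K(r,r)=-\tau'/\tau$. Put $\tph_E=\varphi_E+\int_0^rK(r,s)\varphi_E(s)ds$. Then $K(r,s)=-\int\tph_z(r)\varphi_z(s)d\mu$, and (\ref{GL}) is equivalent to $\tph_E=P\varphi_E$, where
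\be
P(E)\,y=y-\int\tph_z\,\frac{W(\varphi_z,y)}{z-E}\,d\mu(z).\label{P}
\ee
Here we used $W(\varphi_z,y)'=(z-E)\varphi_zy$, valid when $H_\ell y=Ey$. The new potential is given by
\be
q=2\frac{d}{dr}K(r,r)=-2(\ln\tau)''.\label{q}
\ee
By (\ref{vol}) it is $O(r^{2\ell+1})$ at the origin.

The map $P$ intertwines $H_\ell$ and $H$. Indeed, for $H_\ell y=Ey$, differentiation of (\ref{P}) gives
\[
(H-E)Py=-\int[(H-z)\tph_z]\,\frac{W(\varphi_z,y)}{z-E}\,d\mu(z).
\]
For $y=\varphi_E$ this is the homogeneous Gelfand--Levitan equation for $(H-E)\tph_E$, which must therefore vanish. Hence $(H-E)Py=0$ for every solution $y$ and $E\notin\mathrm{supp}\,\mu$. Letting $r\to0$ gives $W(P\psi,\tph)=1$.

Conversely, suppose that the regular solution of some $H$ satisfies $\tph_E=P\varphi_E$ for all $r$. Then $\tau'/\tau=\int\tph_z\varphi_zd\mu$ is locally bounded. So $\tau$ has no zeros and (\ref{q}) holds.

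Finally, define the {\it response function}
\[
u_\mu(x)=\int\cos(x\sqrt z)\,d\mu(z).
\]
For $r,s\le R$, the product $\varphi(r,p^2)\varphi(s,p^2)$ is even in $p$, of exponential type at most $2R$, and $O((1+p^2)^{-1})$ on the real axis. By the Paley--Wiener theorem it equals $\int_0^{2R}N(r,s,x)\cos px\,dx$, with $N(r,s,\cdot)$ bounded in $L^2$. Thus $\Omega=\int_0^{2R}Nu_\mu dx$. In particular, {\it $\tau$ on $[0,R]$ depends only on $u_\mu\in L^2(0,2R)$, and does so continuously.}

\section{Hydrogen--like potentials with arbitrary cores}

{\bf Theorem 1.} {\it Let $w$ be a weight with $I(w)<\infty$. Let $R>0$, let $q_0\in C_c^\infty(0,\infty)$ be complex--valued, and let $\Lambda\subset\C\setminus[0,\infty)$ differ from $\cal B$ by finitely many points. There is a bounded continuous $q$ such that}
\begin{itemize}\it
\item[(a)] $q=q_0$ on $(0,R]$, and $q=O(e^{-w(r)})$ at infinity;
\item[(b)] the spectrum of $H$ is $\Lambda\cup[0,\infty)$, each point of $\Lambda$ is algebraically simple, and $\tilde F(p)\ne0$ for real $p\neq0$;
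\item[(c)] if $\Lambda=\cal B$, then $H={\cal U}H_\ell\,{\cal U}^{-1}$ with $\cal U$ and ${\cal U}^{-1}$ bounded.
\end{itemize}
{\it If $\Lambda=\cal B$ and $q_0$ is real, then for all small real $t$ the core $tq_0$ has such a completion with $q$ real.}

\medskip
We first build a large family of measures, and show that they give the required tail and spectrum whenever $\tau\ne0$. We then select one that reproduces the core.

\subsection{Jost functions with no low--energy phase shift}

Let $\epsilon_j=p_j^2$ be the added levels and put $k=2\ell+6$. Define
\[
B(p)=\prod_j\frac{p-p_j}{p+i}\ \prod_{E_n\in{\cal B}\setminus\Lambda}\frac{p+i}{p-i/n}\ \exp\sum_{s=1}^{k+1}\frac{b_s}{(p+i)^s},
\]
with the $b_s$ chosen so that $B=1+O(p^{-k-2})$. For $d$ in the Sobolev space $X=H_0^k(0,2R)$, put
\[
\hat d(p)=\int_0^{2R}d(t)e^{ipt}dt,\qquad D_1=Be^{\hat d},\qquad \Delta(p)=\ln\frac{D_1(p)}{D_1(-p)}.
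\]
The logarithm is continuous on the real axis, with $\Delta(0)=0$.

We now remove this phase for $|p|\le1$. Since $I(w)<\infty$, there are real cut--offs in the class ${\cal C}_{w_1}$ of item {\bf A} of the Appendix. Take $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\chi_0,\dots,\chi_k$ supported in $(2,3)$ with $\int t^{2i+1}\chi_jdt=\delta_{ij}$; polynomials times one non--negative bump will do. Set
\begin{gather}
b=\chi\Delta-\sum_{j=0}^k\chi_j\int_0^\infty t^{2j+1}\chi\Delta\,dt,\nonumber\\
J(E)=\frac1{\pi i}\int_0^\infty\frac{b(t)\,t\,dt}{t^2-E},\qquad D(E)=D_1(p)\,e^{-J(E)}.\label{D}
\end{gather}
Then $D_+/D_-=e^{\Delta-b}$, which equals $1$ for $0<E\le1$. Also $J$ is bounded near $E=0$, because $b(0)=0$.

Hence $D$ is meromorphic in $\C\setminus[1,\infty)$, {\it including the threshold $E=0$}. Its zeros are the added levels and its poles are the deleted ones, all simple. Its boundary values are smooth and non--zero. The moments removed from $b$ give $J=O(E^{-k-2})$, so $D-1$ and its $p$--derivative are $O(p^{-k})$.

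On the spectrum of $H_\ell$ let $h=1/(D_+D_-)$, which is $D^{-2}$ below $E=1$. Define
\be
\trho=h\rho+\sum_{E_n\in\Lambda}\gamma_n\delta_{E_n}+\sum_j\delta_{\epsilon_j},\qquad\mu=\mu(d,\gamma)=\trho-\rho,\label{mu}
\ee
where finitely many of the complex numbers $\gamma_n$ are non--zero. The density $(h-1)\rho'$ and its derivative are $O(E^{-5/2})$, so $\mu$ is admissible. We call $\trho_n=h(E_n)\rho_n+\gamma_n$, for $E_n\in\Lambda$, the {\it masses}.

\subsection{The tail and the spectrum}

Assume that all masses are non--zero, and fix $r\ge1$ with $\tau\neq0$ on $(0,r]$. Define $\tps=P\psi$ and $\tf=DF\tps$, and define $T$ by (\ref{T}) with the function (\ref{D}). We shall see that these are the true Jost data of $H$. To this end we find the singularities of $T(E)y$ for fixed Cauchy data $y$.

\medskip\noindent{\bf Poles.} Let $m(E)=\int d\mu/(z-E)$. Since $W(\varphi_E,\theta)=-1$, the function $\tilde\theta=P\theta-m\tph$ is analytic wherever $\theta$ is. Thus $\tps=\tilde\theta+(m_0+m)\tph$, and
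\[
Ty=D^{-1}\tph\,W(\theta,y)-D\tilde\theta\,W(\varphi,y)+D\,[D^{-2}m_0-m_0-m]\,\tph\,W(\varphi,y).
\]
Off $[1,\infty)$ the bracket is analytic except at the $\epsilon_j$ and at the $E_n$ with $\gamma_n\ne0$. Indeed, $(D^{-2}(E)-h(z))/(z-E)$ is regular at $z=E$.

So $T$ has only finitely many poles. They are simple, with residues $-\nu\tf\,W(f,y)$, where (a dot denotes $d/dE$)
\be
\nu=-\frac{\gamma_n}{\dot F^2\rho_n\trho_n},\qquad \nu=-\frac1{\dot F^2\rho_n},\qquad \nu=\frac1{\dot D^2F^2}\label{atoms}
\ee
at a retained, a deleted and an added level, respectively. These values follow from (\ref{T}) and from the relations $f=-\dot F\rho_n\varphi$ at any $E_n$, $\tf=-D\dot F\trho_n\tph$ at a retained level, and $\tf=-\dot DF\tph$ at an added one.

\medskip\noindent{\bf The jump.} For $E>0$ we have $\tps_+-\tps_-=2\pi ih\rho'\tph$. Together with (\ref{rho}) this gives $(T_+-T_-)\psi_\mp=(D_+-D_-)\tps_\pm$. Since $W(\psi_+,\psi_-)=-2\pi i\rho'$, we obtain
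\[
(T_+-T_-)y=-\frac1{2ip}\sum_\pm\sigma(\pm p)\,\tf_\pm W(f_\pm,y),
\]
where, regarding $D$ as a function of the real momentum,
\[
\sigma(p)=\frac{F(-p)}{F(p)}\Big(1-\frac{D(-p)}{D(p)}\Big).
\]
Note that $\sigma=0$ on $[-1,1]$ and $\sigma=O(p^{-k})$.

\medskip\noindent{\bf Infinity.} For large $z$ the integral (\ref{P}) has a $C^1$ density which, with its derivative, is $O(z^{-5/2})$. So $Py\to y(r)$ as $E\to\infty$, uniformly up to the cut. In particular $\tf=DPf=O(p)$ near the real axis. Moreover $Py=\tph W(\psi,y)-\tps W(\varphi,y)$, and hence $Ty-Py=O(p^{1-k})$.

\medskip
Let $d\nu$ be the measure $\sigma(p)dp/2\pi$ on the real momentum axis, plus the atoms (\ref{atoms}). Write $z$ for the corresponding energy. Cauchy's formula now gives
\be
Ty=y+\int\tf_z\,\frac{W(f_z,y)}{z-E}\,d\nu.\label{TM}
\ee
Introduce
\[
A(r,s)=-\int\tf_z(r)f_z(s)\,d\nu,\qquad\Theta(r,s)=\int f_z(r)f_z(s)\,d\nu.
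\]
The function $A(r,\cdot)$ is bounded on $[r,\infty)$. Comparing the coefficients of $y'(r)/E$ in (\ref{P}) and (\ref{TM}) as $E\to-\infty$, we find
\be
A(r,r)=-K(r,r)=\tau'/\tau.\label{AK}
\ee
Taking $y=f(\cdot,p)$ with $\im p>0$ in (\ref{TM}), we find
\be
\tf(r,p)=f(r,p)+\int_r^\infty A(r,t)f(t,p)\,dt.\label{fA}
\ee
Multiply (\ref{fA}) by $f(s,p)$ and integrate against $\nu$. On the real axis, first use (\ref{fA}) at $p+i\eta$ and then let $\eta\downarrow0$, as item {\bf B} allows. The result is the Marchenko equation
\be
A(r,s)+\Theta(r,s)+\int_r^\infty A(r,t)\Theta(t,s)\,dt=0,\qquad s\ge r.\label{Mar}
\ee

By item {\bf B}, $\Theta$ and its first derivatives are $O(e^{-2w(r+s)})$. Choose $R_1>\max(R,1)$ so that
\be
\int_{R_1}^\infty\sup_{s\ge R_1}|\Theta(t,s)|\,dt<\tfrac12.\label{R1}
\ee
For $r\ge R_1$, (\ref{Mar}) is a contraction in $L^\infty(r,\infty)$. After the shift $s=r+x$, its data are $C^1$ in $r$. Consequently
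\be
A(r,s)=O(e^{-w(r+s)}),\qquad \frac d{dr}A(r,r)=O(e^{-w(r)}).\label{Abd}
\ee

Suppose now that $\tau\ne0$ on $(0,R_1]$. By (\ref{AK}) and (\ref{Abd}), $\tau'/\tau$ stays bounded beyond $R_1$, so $\tau$ never vanishes. By (\ref{q}), $q=O(e^{-w})$. By (\ref{fA}), $\tf$ is the Jost solution of $H$, and its Jost function is $W(\tf,\tph)=DF$. The zeros of $DF$ are simple and lie exactly at the points of $\Lambda$. This gives (b).

\subsection{Fitting the core}

By item {\bf C}, $q_0$ is generated by an admissible measure whose determinant has no zeros. Let $u_0$ be its response function, which is smooth. It remains to find $(d,\gamma)$ with non--zero masses such that $u_\mu=u_0$ on $[0,2R]$ and $\tau\ne0$ on $[R,R_1]$.

\medskip\noindent{\bf Matching.} Let $Y$ be the space of even functions in $H^4(-2R,2R)$, and put ${\cal N}(d)=u_{\mu(d,0)}$. On the positive momentum axis, $\ln(h/h|_{d=0})$ is a bounded linear function of $d$ with values in the Banach algebra $L^\infty\cap(1+p)^{-k}L^2$. By (\ref{rho}) and $k=(2\ell+2)+4$, the map ${\cal N}:X\to Y$ is holomorphic. The bound states contribute a smooth function of $x$, holomorphic in $d$.

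Apart from a term which is bounded into $H^5$, and hence compact, the derivative ${\cal N}'(0)d$ equals
\[
-c_\ell\int_0^\infty p^{2\ell+2}\,[\hat d(p)+\hat d(-p)]\cos px\,dp=(-1)^\ell\pi c_\ell\,d^{(2\ell+2)}(|x|).
\]
This operator is injective, with closed range of finite codimension. So ${\cal N}'(0)$ is Fredholm.

The $\gamma_n$ add to the response an arbitrary element of
\[
Z=\mathrm{span}\{\cosh(x/n):\ E_n\in\Lambda\}.
\]
This space is dense among the even $H^4$ functions on any bounded symmetric interval, even if finitely many $n$ are omitted. Indeed, an annihilating functional, applied to $\cosh\kappa x$, gives an entire function of $\kappa$ whose zeros accumulate at $0$. The functional therefore annihilates every $\cos px$, and is zero.

Choose a finite--dimensional $Z_0\subset Z$ with ${\cal N}'(0)X+Z_0=Y$. By the implicit function theorem, the map $(d,\xi)\mapsto{\cal N}(d)+\xi$ on $X\times Z_0$ has a holomorphic right inverse $\cal S$ on a ball of some radius $\delta$ about ${\cal N}(0)$, with ${\cal S}({\cal N}(0))=(0,0)$. The convex set
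\[
{\cal O}=\{\zeta\in Z:\ \|u_0-{\cal N}(0)-\zeta\|_Y<\delta\}
\]
is not empty. For $\zeta\in\cal O$ define $d$ and $\gamma$ by
\[
(d,\xi)={\cal S}(u_0-\zeta),\qquad\sum\gamma_n\cosh(x/n)=\xi+\zeta.
\]
Then $u_\mu=u_0$ on $[0,2R]$. Hence, for every $\zeta\in\cal O$, we have $\tau\neq0$ and $q=q_0$ on $(0,R]$.

\medskip\noindent{\bf Avoiding singularities.} Each mass, and $\tau(r)$ for each fixed $r$, is holomorphic on the sections of $\cal O$ by finite--dimensional subspaces. We claim that none of them vanishes identically on $\cal O$.

Fix $r\ge R$ and $n_0$. Let $\zeta$ tend to $u_0-u_{\mu(0,0)}$ in $H^4(-2r,2r)$, using only levels $n>n_0$. Then $(d,\xi)\to0$, so $u_\mu\to u_0$ in $L^2(0,2r)$. Thus $\tau(r)$ tends to the non--zero determinant belonging to $q_0$. Each mass with $n\le n_0$ tends to its non--zero value at $(d,\gamma)=(0,0)$. This proves the claim.

On a given section only finitely many masses can vanish, since $\gamma_n=0$ implies $\trho_n\ne0$. Start with any $\zeta\in\cal O$. Take a section through it which, for each mass vanishing at $\zeta$, contains a point where that mass is non--zero. At a generic point $\zeta_*$ of this section all masses are non--zero.

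Fix $R_1$ as in (\ref{R1}) for $\zeta_*$. By compactness of $[R,R_1]$, the section can be enlarged so that no $\tau(r)$, $R\le r\le R_1$, vanishes identically on it. Near $\zeta_*$ the masses remain non--zero. Condition (\ref{R1}) also persists, by (\ref{atoms}) and item {\bf B}. By item {\bf D}, almost every such $\zeta$ gives $\tau\ne0$ on $[R,R_1]$. Parts (a) and (b) are proved.

\subsection{The real spectrum}

Let $\Lambda=\cal B$, and let ${\cal U}=1+K$ be the Volterra operator given by (\ref{GL}). For $g=\int\varphi\,\hat g\,d\rho$ with $\hat g\in L^2(\rho)$ of compact support, ${\cal U}g=\int\tph\,\hat g\,d\rho$.

We first show that $\cal U$ is bounded. For $r\le R_1$ the kernel $K$ is bounded. For $r\ge R_1$, (\ref{fA}) gives $\tph=(1+A)\varphi^a$, and $A$ is Hilbert--Schmidt by (\ref{Abd}). Here $\varphi^a=\rho_n\varphi/(D\trho_n)$ at $E_n$, a uniformly bounded multiple of $\varphi$. For $E>0$, by (\ref{fas}),
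\begin{align*}
\varphi^a&=\frac{D_-F_-f_+-D_+F_+f_-}{2ip}\\
&=\frac{D_++D_-}2\,\varphi+\frac{D_--D_+}{2ip}\Big[\varphi'+O\Big(\frac{|F|}{p^2r}\Big)\Big].
\end{align*}
The coefficient of the bracket vanishes for $p\le1$. The term in $\varphi$ gives a bounded function of $H_\ell$. The term in $\varphi'$ gives $d/dr$ applied to a function of $H_\ell$ that maps $L^2$ boundedly into the form domain $H_0^1$. The remainder gives a Hilbert--Schmidt operator. So $\cal U$ is bounded.

The operator $1+\Omega=(d\trho/d\rho)(H_\ell)$ is also bounded. By (\ref{GL}), on each $L^2(0,r)$ the operator ${\cal U}(1+\Omega){\cal U}^T-1$ has an upper triangular kernel. That kernel is symmetric, so it is zero. Thus ${\cal U}(1+\Omega){\cal U}^T=1$ on $L^2(0,\infty)$, and $\cal U$ is onto. It is one--to--one by uniqueness for Volterra equations.

The vectors $g$ above form a core of $H_\ell$. For them ${\cal U}g=O(r^{\ell+1})$ at the origin and $H{\cal U}g={\cal U}H_\ell g$. Hence ${\cal U}H_\ell\,{\cal U}^{-1}\subset H$. Equality holds because the two operators have a common resolvent point. This proves (c). In particular, $({\cal U}{\cal U}^\dagger)^{-1}$ is a bounded positive metric for $H$ with bounded inverse.

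\subsection{The real potentials}

Let $\Lambda=\cal B$, so that $B=1$ and ${\cal N}(0)=0$. For real $d$ we have $D(\bar E)=\overline{D(E)}$, and so $h>0$. The matching of Subsection~3.3 can therefore be done in the real spaces. By item {\bf C}, the response of a real core $tq_0$ is real and is $O(t)$ in $Y$.

For small $t$ we may take $\zeta=0$. Then $(d,\gamma)$ is small, and $\trho\ge\rho/2$. It follows that $1+\Omega\ge\frac12$, so $\tau$ is real and has no zeros. Subsections~3.2 and 3.4 now apply, and Theorem~1 is proved. $\diamond$

\section{Hydrogen--like potentials with faster tails}

{\bf Theorem 2.} {\it Let $w$ be a weight with $I(w)=\infty$. Let $q=O(e^{-w})$ be complex, bounded and continuous.}
\begin{itemize}\it
\item[(a)] If infinitely many Bohr levels are eigenvalues of $H$, then $D_+=D_-$ (the phase shifts are those of hydrogen) and $q$ is real--analytic on $(0,\infty)$.
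\item[(b)] If all Bohr levels are eigenvalues of $H$, then $\tilde F=F$, so $H$ has no other discrete eigenvalue. Moreover, $q$ is given by (\ref{q}) with $\mu=\sum\gamma_n\delta_{E_n}$ and $\sum|\gamma_n|<\infty$.
\item[(c)] If in (b) $q=O(e^{-ar})$ with $a>0$, then
\be
q=-2\frac{d^2}{dr^2}\ln\det\Big(\delta_{nn'}+\gamma_n\int_0^r\varphi_{E_n}\varphi_{E_{n'}}\,ds\Big)_{\ell<n,n'\le2/a}.\label{AM}
\ee
\end{itemize}

\subsection{Infinitely many common levels}

For real $p$ put $G(p)=\int_0^\infty q\,\varphi\tph\,dr$. Since $W(\varphi,\tph)'=q\varphi\tph$,
\be
G(p)=\lim_{r\to\infty}W(\varphi,\tph)=\frac{F_+F_-}{2ip}\,(D_+-D_-),\qquad p>0.\label{G}
\ee
The product $\varphi\tph$ has exponential type at most $2r$ in $p$. By item {\bf E}, it is $O(e^{C\sqrt r})$ uniformly on the real axis. Bernstein's inequality and item {\bf A} give
\[
|G^{(j)}(p)|\le C\int_0^\infty e^{-w(r)+C\sqrt r}(2r)^jdr\le C'(2a_j)^j.
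\]
Thus $G$ belongs to the class ${\cal C}_w$, which is quasi--analytic.

Let $\sum g_jp^{2j}$ be the Taylor series of $G$ at $0$. By item {\bf E} and Cauchy's inequalities,
\[
|\partial_E^j(\varphi\tph)|\le C_j(1+r)^{2j}e^{C\sqrt r}\qquad\text{for }|E|\le(1+r)^{-2}.
\]
At a common eigenvalue $E_n$ we have $\int_0^\infty q\varphi\tph\,dr=0$. By item {\bf E}, both eigenfunctions are $O(e^{C\sqrt r})$ uniformly in $n$. Hence the part of this integral over $r>n-1$ is smaller than any power of $1/n$. On $r\le n-1$ we use Taylor's formula in $E$. For every $N$ the result is
\[
\sum_{j<N}g_jE_n^j=O(|E_n|^N)
\]
along infinitely many $n$. So all $g_j$ vanish, $G\equiv0$, and $D_+=D_-$ by (\ref{G}).

It follows that both boundary values of $DT$ send $f_\pm$ to $D\tf_\pm$. Therefore $D$ and $T$ are meromorphic in $\C\setminus\{0\}$.

Analyticity of $q$ now follows much as for reflectionless potentials \cite{Mar}. Let ${\bf T}(r,E)$ be the matrix sending the Cauchy data of a solution $y$ to those of $Ty$. It satisfies
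\be
{\bf T}'=\begin{pmatrix}0&1\\V_\ell+q-E&0\end{pmatrix}{\bf T}-{\bf T}\begin{pmatrix}0&1\\V_\ell-E&0\end{pmatrix}.\label{ode}
\ee
By (\ref{high}), outside a disc independent of $r$ it has a convergent expansion
\[
{\bf T}=\begin{pmatrix}1+t_{11}/E+\cdots&t_{12}/E+\cdots\\ t_{21}+\cdots&1+t_{22}/E+\cdots\end{pmatrix}.
\]
The leading terms of (\ref{ode}) give $t_{21}=-t_{12}$, $t_{12}'=t_{22}-t_{11}$ and $t_{21}'=q+t_{22}-t_{11}$. Hence $q=2(t_{11}-t_{22})$, which is a bounded linear functional of the restriction of $\bf T$ to a large circle.

So (\ref{ode}) is a closed differential equation in the Banach space of continuous matrix functions on that circle. Its right side is quadratic in $\bf T$ and analytic in $r>0$. Its solutions, and with them $q$, are real--analytic. This proves (a).

\subsection{All levels in common}

Now every zero of $F$ is a zero of $\tilde F$, so $D$ is analytic in $\C\setminus\{0\}$. For any solution $\tilde y$ of $H\tilde y=E\tilde y$,
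\be
W(D\tps,\tilde y)=W(\psi,\tilde y)(r)+\int_r^\infty q\,\psi\,\tilde y\,ds.\label{W}
\ee
Let $|E|\le1$, with $E$ not real. By (\ref{theta}) and item {\bf E},
\[
|\psi(s)|\le C(1+|m_0|)\,e^{C\sqrt s-s\,\im p}\quad(s\ge1),
\]
and $|\psi(s)|\le C(1+|m_0|)s^{-\ell}$ for $s\le1$. Also $\tilde y=O(e^{C\sqrt s+s\,\im p})$ if its Cauchy data at a fixed point are bounded. Apply (\ref{W}) to $\tilde y=\tph$ with $r\to0$, and then to a basis of solutions at fixed $r$. This gives
\be
|D|\le C(1+|m_0|),\qquad|D\tps(r)|\le C_r(1+|m_0|).\label{bd}
\ee
By item {\bf F}, $D$ is entire. Then (\ref{high}) forces $D\equiv1$.

The residue of $\tps$ at $E_n$ has the form $-\trho_n\tph$. Using (\ref{bd}) at a point with $\tph(r,0)\ne0$, we get $\trho_n=O(\rho_n)$. Thus $\gamma_n=\trho_n-\rho_n$ is summable. By (\ref{T}), the residue of $Ty$ at $E_n$ is $\gamma_n\tph\,W(\varphi,y)$.

Define $P$ by (\ref{P}), with the regular solution of $H$ and $\mu=\sum\gamma_n\delta_{E_n}$. Then $Ty-Py$ is analytic in $\C\setminus\{0\}$. It is entire by (\ref{bd}) and item {\bf F}, and it tends to zero at infinity. So $T=P$, and in particular $\tph=P\varphi$. The converse statement of Subsection~2.2 now gives (b).

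Finally let $q=O(e^{-ar})$. To each solution $y$ of $H_\ell y=Ey$ assign the solution $y^*$ of $Hy^*=Ey^*$ defined by
\[
W(y^*,\tilde y)=W(y,\tilde y)(r)+\int_r^\infty q\,y\,\tilde y\,ds\qquad\text{for all }\tilde y.
\]
By item {\bf E}, this map is analytic for $|E|<a^2/4$. For $E>0$ it sends $f_\pm$ to $\tf_\pm$, so it coincides with $T$. Hence $T$ has no poles in that disc, and $\gamma_n=0$ for $n>2/a$. The kernel $\Omega$ has finite rank, and (\ref{q}) becomes (\ref{AM}). $\diamond$

\section{Summary and Discussion}

Theorem~1 replaces each of the three types of partners in \cite{RM} by a family with a free function: complex isospectral potentials, potentials with extra complex levels, and real isospectral potentials. Together with Theorem~2, it shows that the following statements about a weight $w$ are equivalent:
\begin{enumerate}
\item $\int_1^\infty w(r)r^{-2}dr<\infty$.
\item Every core in $C_c^\infty(0,\infty)$, kept on any given $(0,R]$, has a completion $q=O(e^{-w})$ with exactly the Bohr levels.
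\item Some $q=O(e^{-w})$ has all the Bohr levels and one more discrete eigenvalue.
\end{enumerate}
For the failure of the second statement when $I(w)=\infty$, note that an analytic $q$ which vanishes near the origin is zero.

At exponential decay the susy method is exhaustive. The potentials (\ref{AM}) are the Abraham--Moses deformations \cite{AM,Fer}, that is, confluent 2--susy chains, with complex parameters. Conversely, it is well known that they are isospectral and decay exponentially when the determinant has no zero on $(0,\infty]$. As a special case of Theorem~2, if $q=O(e^{-ar})$ with $a>2/(\ell+1)$ keeps all the Bohr levels, then $q=0$.

Non--hermiticity is essential for arbitrary cores. If a real core has its Dirichlet ground state on $(0,R)$ below $E_{\ell+1}$, the variational principle excludes every real isospectral completion. Theorem~1 still provides a complex completion similar to $H_\ell$.

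The results concern one partial wave at a time. Also, unlike the potentials of \cite{RM}, those of Theorem~1 are obtained by an existence argument and not in closed form.

\section*{Appendix}

\noindent{\bf A) Weights.} Define $a_j$ by $w(a_j)=4j$. Then $a_j/j$ is non--decreasing, and $\sum1/a_j=\int_0^\infty\lfloor w/4\rfloor r^{-2}dr$ converges exactly when $I(w)$ does. For $r\ge a_j$ we have $w(r)/2\ge2j\sqrt{r/a_j}\ge j\ln(r/a_j)$. Hence $r^je^{-w(r)/2}\le a_j^j$ for all $r$.

Let ${\cal C}_w$ be the class of bounded functions with $|g^{(j)}|\le(Ca_j)^j$, $j\ge1$. The Denjoy--Carleman theorem \cite[\S1.3]{Hor} gives the following alternative. If $\sum1/a_j=\infty$, a function of the class with zero Taylor series at a point is zero. If $\sum1/a_j<\infty$, the class contains cut--off functions.

The class contains the functions analytic near a compact interval. It is also closed under products and exponentiation. Indeed, the Taylor polynomial of degree $j$ of $g\in{\cal C}_w$ is bounded, independently of $j$, on a disc of radius $cj/a_j$, and Cauchy's inequality applies to products and exponentials of such polynomials.

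If $I(w)<\infty$, then $w=o(r)$. Choose $0<\delta_i\le2^{-i}$ with $I(\min(w,\delta_ir))\le2^{-i}$. Then $w_1=\sum_i\min(w,\delta_ir)$ is a weight with $I(w_1)<\infty$ and $w_1/w\to\infty$.

\medskip\noindent{\bf B)} {\it Proposition.} For $r,s\ge1$ and $0\le\eta\le1$,
\[
\int_{\mathbb R}\sigma(p)f(r,p+i\eta)f(s,p)\,dp=O(e^{-2w(r+s)}),
\]
and likewise for its first derivatives in $r,s$. The bounds are uniform in $\eta$ and for bounded $d$, and the integral is continuous in $\eta$ and $d$.

{\it Proof.} Write the integrand as $e^{ip(r+s)}g(p)$, and let $a_j$ refer to $w_1$. The factor $1-D(-p)/D(p)$ vanishes on $[-1,1]$ and lies in ${\cal C}_{w_1}$ by {\bf A}. For $|p|\ge3$ it agrees with a function that is analytic and $O(p^{-k})$ in a strip. By (\ref{fas}), the other factors of $g$ are analytic and $O((rs)^C)$ in a strip about $|p|\ge1$. Thus
\[
|g^{(j)}(p)|\le C(rs)^C(Ca_j)^j|p|^{-k}.
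\]
After $j$ integrations by parts, the integral is at most $C(rs)^C(Ca_j/(r+s))^j$. Take the largest $j$ with $Ca_j\le(r+s)/e$. Since $w_1(r)/r$ is non--increasing, $j\ge c\,w_1(r+s)-1$. The bound follows from $w_1/w\to\infty$. A derivative in $r$ or $s$ costs one power of $p$. Continuity follows by dominated convergence. $\diamond$

The atoms of $\nu$ add exponentially small terms to $\Theta$. These obey the same bounds, since $w=o(r)$.

\medskip\noindent{\bf C)} {\it Proposition.} Every $q_0\in C_c^\infty(0,\infty)$ is generated by an admissible measure $\mu_0$ with finite moments of all orders, whose determinant has no zeros.

{\it Proof.} Let $\mathrm{supp}\,q_0\subset(r_0,r_1)$ with $r_0>0$, and let tildes refer to $H_\ell+q_0$. Take $c$ so large that $|D-1|\le\frac12$ and $F\ne0$ for $\im p\ge c$. Let $\Gamma$ be the parabola $\im p=c$, oriented with the region $\im p<c$ on its left.

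For a solution $y$ of $H_\ell y=zy$, let $y^\#$ be the solution of the perturbed equation which equals $y$ on $(0,r_0)$. Then
\[
\tps=\psi^\#+M\tph,\qquad M=W(\psi,\tps)(r_0)=-\frac1{F\tilde F}\int q_0f\tf\,dr.
\]
On $\Gamma$ and for $r_0\le r\le r_1$, the functions $e^{-ipr}f$ and $e^{-ipr}\tf$ have Liouville--Green expansions in $1/p$ to all orders, with smooth coefficients \cite{Olv}. Integration by parts shows that $M$ decreases faster than any power. Put $d\mu_0=-M\,dz/2\pi i$ on $\Gamma$.

Fix $r$, and fix $E$ inside $\Gamma$. Let $y$ be the solution at energy $z$ which has the Cauchy data of $\varphi_E$ at $r$. Consider, at the point $r$,
\[
Z_{\rm in}(z)=y^\#,\qquad Z_{\rm out}(z)=\tph_z\,W(\psi_z,y)-\tps_z\,W(\varphi_z,y).
\]
The first is entire and equals $\tph_E(r)$ at $z=E$. The second is analytic outside $\Gamma$. Both tend to $\varphi_E(r)$ at infinity in their respective regions, by variation of constants and by (\ref{high}). On $\Gamma$ we have $Z_{\rm in}-Z_{\rm out}=M\tph_zW(\varphi_z,\varphi_E)$. Cauchy's formula is then exactly $\tph_E=P\varphi_E$ with the measure $\mu_0$, and Subsection~2.2 concludes the proof. $\diamond$

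For $tq_0$ with $|t|\le1$, one contour serves for all $t$, and the bounds on $M$ carry a factor $|t|$. For a real core $M(\bar z)=\overline{M(z)}$, so the response is real.

\medskip\noindent{\bf D)} {\it Proposition.} Let $\tau(r,\zeta)$ be $C^1$, and holomorphic for $\zeta$ in a connected open subset of $\C^N$. Suppose $\tau(r,\cdot)\not\equiv0$ for each $r$ in an interval. Then for almost every $\zeta$, $\tau(\cdot,\zeta)$ has no zero in that interval.

{\it Proof.} At each zero, some derivative $\partial_\zeta^\alpha\tau$ vanishes and has a non--zero $\zeta$--gradient. So the zeros lie in countably many $C^1$ manifolds of real dimension $2N-1$. Their projections to $\C^N$ are null sets. $\diamond$

\medskip\noindent{\bf E)} {\it Proposition.} Let $y''=(V-p^2)y$, with $|V|\le C_0/r$ for $r\ge1$. Let $|p|\le2$, $\im p\ge0$ and $|y(1)|+|y'(1)|\le1$. Then $|y|+|y'|\le Ce^{C\sqrt r+r\,\im p}$. If $\im p>0$ and $y\in L^2(1,\infty)$, then $|y|\le Ce^{C\sqrt r-r\,\im p}$. The constants depend only on $C_0$.

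{\it Proof.} For $r\le|p|^{-2}$, the logarithmic derivative of $|y'|+|y|/\sqrt r$ is at most $C/\sqrt r$. For $r\ge|p|^{-2}$, that of $|y'+ipy|+|y'-ipy|$ is at most $\im p+C_0/|pr|\le\im p+C_0/\sqrt r$. Passing between these norms costs factors $O(\sqrt r)$. This proves the first bound.

Let $\eta=\im p$ and $r_*=\max(1,2C_0/\eta^2)$. For $r\le r_*$ we have $\eta r\le C\sqrt r$, so the second bound follows from the first. For $r\ge r_*$ consider
\[
g(r)=-\int_r^\infty e^{2ip(s-r)}\,(V-g^2)(s)\,ds.
\]
This is a contraction, in the supremum norm, on the set $|g(r)|\le C_0/(\eta r)$. Its fixed point gives the square--integrable solution $\exp\int(ip+g)$, to which $y$ is proportional. Since $|g|\le C/\sqrt r$, the second bound follows. $\diamond$

For real $|p|\ge1$, the second norm in this proof together with (\ref{vol}) gives $\tph=O(e^{C\sqrt r})$ uniformly in $p$.

\medskip\noindent{\bf F)} {\it Proposition.} Let $g$ be analytic in a punctured disc about $0$. Suppose $|g|\le C(1+|m_0|+|m_1|)$ off the real axis, where $m_0,m_1$ are Cauchy transforms of finite measures on $\mathbb R$ with no atom at $0$. Then the singularity is removable.

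{\it Proof.} Such transforms are locally integrable in the plane, so $g$ has at most a simple pole. They are also $o(1/|E|)$ along the imaginary axis, so the residue is zero. $\diamond$

\end{document}
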